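# Spherical tropicalization by generic translation: a short proof of Coles's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coles proved that the tropicalization of a spherical variety $X$ is canonically a retract of the Berkovich space $X^{\mathrm{an}}$, compatibly with the tropicalization map. We give a short proof in every characteristic. The retraction is the limit of $gx$ as $g$ becomes generic, and its existence and continuity follow from linear algebra. The two topologies are compared by a formula that recovers an invariant semivaluation from its tropical coordinates. We also reprove the deformation retractions of $X^{\mathrm{an}}$ and $X^{\beth}$, and the description of the retract of $X^{\beth}$ by the colored fan.

## 1. Introduction

Let $k$ be an algebraically closed, trivially valued field of any characteristic. Let $G$ be a connected reductive group with Borel subgroup $B$. Let $X$ be a spherical $G$-variety, that is, a normal $G$-variety with an open $B$-orbit. Write $m\colon G\times X\to X$ for the action.

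Let $\mathbf p\colon X^{\mathrm{an}}\to X^{\mathrm{an}}$ be $*$-multiplication by the trivial absolute value of $k(G)$, which is the Shilov point of $G^\beth$. All definitions are recalled in §2. The main theorem of [Co] is the following.

**Theorem A (Coles).** *The tautological map $\iota\colon \operatorname{Trop}_G(X)\to X^{\mathrm{an}}$ is a homeomorphism onto $\mathbf p(X^{\mathrm{an}})$, and $\mathbf p$ is a continuous retraction onto this subspace. For every valued extension $L/k$, in particular for the field of Puiseux series,*
$$\mathbf p(x)=\iota(\operatorname{trop}_G(x))\qquad\text{for all }x\in X(L).$$

We also prove its companion.

**Theorem B (Coles).** *There is a strong deformation retraction of $X^{\mathrm{an}}$ onto $\mathbf p(X^{\mathrm{an}})$ ending in $\mathbf p$. It restricts to a strong deformation retraction of $X^\beth$ onto $\mathbf p(X^\beth)$. If all cones of the colored fan of $X$ lie in the valuation cone, then $\mathbf p(X^\beth)$ is homeomorphic to the canonical compactification of the underlying fan.*

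### Previous work

The toric case goes back to Berkovich [Be] and Thuillier [Th]. Tevelev and Vogiannou [TV], building on Luna and Vust [LV], defined tropicalization for spherical homogeneous spaces. Nash [Na] extended it to all spherical varieties. Kaveh and Manon [KM] obtained the continuous factorization through $X^{\mathrm{an}}$ for affine $X$.

The only proof of the general case that I know is that of [Co], on which the later papers [CU] and [Co2] rely. It has three parts.

- The retraction is constructed and identified using Berkovich's theory of peaked points and $*$-multiplication, a theorem of Poineau [Po], an adaptation of Thuillier's lemma on Shilov boundaries, and $\alpha$-cartesian bases.
- The topologies are compared using the Luna–Vust structure theory and Sumihiro's equivariant completion theorem.
- The homotopy uses the big cell of $G$ and a continuity theorem of Berkovich.

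### What is new

The proof below uses none of those tools to establish Theorem A or the deformation retractions. Theorem A follows from two formulas:
$$\mathbf p(x)=\lim_{g\text{ generic}}gx,\qquad\qquad |f|_x^{\,q}=\frac{\max_i|f_{\chi_i}|_x}{\max_j|f_{\psi_j}|_x}.$$
The first (§3) shows at once that $\mathbf p$ retracts onto the $G(k)$-fixed points. In the second (§4), $x$ is a fixed point in a given tropical chart, and the $f_\chi$ are $B$-eigenfunctions that do not depend on $x$. This formula is a continuous inverse to the tropical coordinates, boundary strata included, so no compactness argument is needed. The homotopy (§5) comes from Taylor expansion at the identity, and it works for any connected linear algebraic group acting on any variety.

The underlying ideas are classical. Generic translates of valuations appear in [Su], [LV] and [Kn, Lemma 1.4]. The second formula is a uniform version of the fact that an invariant valuation is determined by its values on $B$-eigenfunctions [LV], [Kn, Corollary 1.8]. We reprove that fact along the way. Paths of Gauss norms are used in [Be, Chapter 6], [Th] and [Co].

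### Results used

Apart from the basic facts recalled with the definitions, we use two classical results. Neither concerns valuations, and both are already prerequisites of the Luna–Vust theory used in [Co].

**(L) Local linearization** [Su, Lemma 8 and Theorem 1]. *Every orbit in a normal $G$-variety has a $G$-stable open neighborhood that embeds equivariantly as a locally closed subvariety of $\mathbb P(E)$, for some finite-dimensional $G$-module $E$.*

**(R) Reductivity** (cf. [Kn, Theorem 1.1]). *Let $V\to \bar V$ be a surjection of finite-dimensional $G$-modules, and let $\bar s\in\bar V$ be a $B$-eigenvector. Then for some $n\ge1$, the power $\bar s^{\,n}$ lifts to a $B$-eigenvector in $\operatorname{Sym}^nV$.*

In characteristic zero, (R) holds with $n=1$ by complete reducibility. In general it is a standard consequence of Haboush's theorem [Ha], in the form that under a surjection of commutative $G$-algebras some power of each invariant lifts to an invariant [MFK, Lemma A.1.2]. Indeed, let $B_u$ be the unipotent radical of $B$. The natural isomorphism $A^{B_u}\cong(A\otimes k[G/B_u])^G$ gives the same statement for $B_u$-invariants. Apply it to $\operatorname{Sym}V\to\operatorname{Sym}\bar V$, and keep the component of the lift with the right degree and weight.

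## 2. Definitions

Varieties are irreducible and separated. Tensor products are over $k$.

**Analytification.** A *semivaluation* on a $k$-algebra $A$ is a multiplicative ultrametric seminorm equal to $1$ on $k^\times$. On a finite-dimensional subspace of $A$, it attains its maximum on every spanning set.

For a $k$-scheme $T$, a point of $T^{\mathrm{an}}$ is a point of $T$, called its *support*, together with an absolute value on the residue field that is trivial on $k$. The space $(\operatorname{Spec}A)^{\mathrm{an}}$ is the set of semivaluations on $A$ with the topology of pointwise convergence. Open subschemes give open subspaces, and morphisms give continuous maps. If $T$ is a variety, then $T^{\mathrm{an}}$ is Hausdorff [Be, Theorem 3.5.3].

**The map $\mathbf p$.** Let $\mathcal H(x)$ be the completed residue field of $x\in X^{\mathrm{an}}$. The tensor norm on $k(G)\otimes\mathcal H(x)$ is
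$$F\longmapsto\inf\Big\{\max_j|b_j| \;:\; F=\sum_j\theta_j\otimes b_j,\ \ \theta_j\in k(G)^\times\Big\}.\tag{1}$$
It defines a point of $(G\times X)^{\mathrm{an}}$, as §3 will confirm. By definition, $\mathbf p(x)$ is the image of this point under $m$.

**The set $\operatorname{Trop}_G(X)$.** The variety $X$ has finitely many $G$-orbits [Kn, Corollary 2.2]. For an orbit $Z$, let $\eta_Z$ be its generic point and $\mathcal O_{X,Z}$ the local ring of $X$ at $\eta_Z$. Let $\mathcal V(Z)$ be the set of $G(k)$-invariant absolute values on $k(Z)$ that are trivial on $k$. Then
$$\operatorname{Trop}_G(X)=\bigsqcup_Z\mathcal V(Z),\qquad \iota(v)=(\eta_Z,v)\quad\text{for }v\in\mathcal V(Z).$$
For $x\in Z(L)$, the absolute value $\operatorname{trop}_G(x)$ sends $f\in k(Z)$ to the value of $|f(gx)|$ for general $g\in G(k)$.

Let $S\subseteq X^{\mathrm{an}}$ be the set of $G(k)$-fixed points. Every irreducible closed $G$-stable subset of $X$ is an orbit closure, so $\iota$ is a bijection onto $S$. We identify the two sets.

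**The tropical topology.** Let $M$ be the lattice of weights of $B$-eigenfunctions in $k(X)^\times$. The eigenfunction $f_\chi$ of weight $\chi$ is unique up to a scalar.

For an orbit $Y$, let $X_Y$ be the union of the orbits whose closures contain $Y$. It is open in $X$. Put $S_Y=S\cap X_Y^{\mathrm{an}}$. The cone $\sigma_Y\subseteq\operatorname{Hom}(M,\mathbb R)$ is generated by the functionals $\chi\mapsto\operatorname{ord}_D f_\chi$, where $D$ runs over the $B$-stable prime divisors containing $Y$. All components of $\operatorname{div}f_\chi$ are $B$-stable and $X$ is normal, so
$$\Lambda_Y:=\sigma_Y^\vee\cap M=\{\chi\in M: f_\chi\in\mathcal O_{X,Y}\}.\tag{2}$$

Every open neighborhood of $\eta_Y$ contains the supports of all points of $S_Y$. Hence $|f|$ is a continuous function on $S_Y$ for every $f\in\mathcal O_{X,Y}$. The *tropical coordinates* are
$$\varphi_Y\colon S_Y\to\operatorname{Hom}(\Lambda_Y,\mathbb R\cup\{\infty\}),\qquad \varphi_Y(x)(\chi)=-\log|f_\chi|_x .$$
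For $x\in\mathcal V(Z)$, this is the additive valuation of the restriction of $f_\chi$ to $Z$ if $\chi\in\sigma_Z^\perp$, and it is $\infty$ otherwise.

Each $S_Y$ is given the topology of pointwise convergence of these coordinates, and $\operatorname{Trop}_G(X)$ is glued from these charts. This is the construction of [Na, §3], with real coefficients as in [Co]. Using all of $\sigma_Y^\vee$, as [Co] does, gives the same topology, because $\Lambda_Y$ generates that cone.

## 3. The retraction

In Lemma 1 and Proposition 2, $G$ may be any connected linear algebraic group and $X$ any $G$-variety.

The dense open subsets of $G(k)$ form a filter base that is stable under translations. We write $\lim_g$ for limits along it. "For general $g$" means for all $g$ in some dense open subset. For $F=\sum\phi_i\otimes a_i\in k[G]\otimes A$, write $F(g)=\sum\phi_i(g)a_i\in A$.

**Lemma 1.** *Let $x$ be a semivaluation on a $k$-algebra $A$. Let $F=\sum_{i=1}^r\phi_i\otimes a_i$, with the $\phi_i\in k[G]$ linearly independent. Then*
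$$\|F\|_x:=\max_{g\in G(k)}|F(g)|_x=\max_i|a_i|_x,$$
*and $|F(g)|_x=\|F\|_x$ for general $g$.*

*Proof.* Put $c=\max_i|a_i|_x$. Then $|F(g)|_x\le c$ for all $g$, so we may assume $c>0$. The set $\{\lambda\in k^r:|\sum\lambda_ia_i|_x<c\}$ is a proper linear subspace, so it lies in a hyperplane $\sum\mu_i\lambda_i=0$. Thus $|F(g)|_x=c$ wherever the nonzero function $\sum\mu_i\phi_i$ does not vanish. ∎

**Proposition 2.** *For every $x\in X^{\mathrm{an}}$ we have $\mathbf p(x)=\lim_g gx$. The map $\mathbf p$ is a continuous retraction onto the fixed set $S$, and it commutes with equivariant morphisms.*

*Proof.* Let $U=\operatorname{Spec}A$ be open in $X$, and let $x\in U^{\mathrm{an}}$. The point $(g,x)\in(G\times U)^{\mathrm{an}}$ is the semivaluation $F\mapsto|F(g)|_x$. By Lemma 1, these converge pointwise to
$$\Gamma(x):=\|\cdot\|_x,$$
which is therefore a semivaluation. The formula $\|F\|_x=\max_i|a_i|_x$ shows that $\Gamma$ is continuous on $U^{\mathrm{an}}$.

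On $k[G]\otimes A$, the tensor norm (1) equals $\Gamma(x)$. Indeed, evaluating any expression $F=\sum\theta_j\otimes b_j$ at a general $g$ gives $\|F\|_x\le\max_j|b_j|$, and the expression in Lemma 1 gives equality.

Hence $\mathbf p=m\circ\Gamma$ on $U^{\mathrm{an}}$. So $\mathbf p$ is continuous, and $\mathbf p(x)=\lim_g m(g,x)=\lim_g gx$.

Limits in $X^{\mathrm{an}}$ are unique. It follows that $\mathbf p(x)=x$ for $x\in S$, that $h\,\mathbf p(x)=\lim_g hgx=\mathbf p(x)$ for $h\in G(k)$, and that $\mathbf p$ commutes with equivariant morphisms. ∎

## 4. The topology, and the proof of Theorem A

Now $G$ is reductive and $X$ is spherical again. In this section we count $0$ as an eigenvector, and an empty maximum is $0$.

**Lemma 3.** *Let $E$ be a finite-dimensional $G$-module and $a\in k[E]$ a form of degree $d$. There are $q\ge1$ and $B$-eigenvectors $a_1,\dots,a_r\in k[E]_{qd}$ such that*
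$$|a|^q=\max_i|a_i|$$
*for every $G(k)$-invariant semivaluation on $k[E]$. One may replace $q$ by any positive multiple.*

*Proof.* For a submodule $V\subseteq k[E]_d$, put $|V|=\max_{s\in V}|s|$. If $V$ is spanned by the translates of $a$, then $|V|=|a|$. In characteristic zero, $V$ is also spanned by the translates of finitely many highest weight vectors $a_i$, and we are done with $q=1$.

In any characteristic, let $V\ne0$ be a submodule and $V'\subset V$ a maximal proper submodule. Let $s\in V$ lift a nonzero $B$-eigenvector of $V/V'$. Then $V'$ and the translates of $s$ span $V$, so $|V|=\max(|V'|,|s|)$.

By (R), there is a $B$-eigenvector in $s^n+V'\cdot\operatorname{Sym}^{n-1}V$ for some $n\geq 1$. Its image $h\in k[E]_{nd}$ satisfies
$$|h|\le|V|^n,\qquad |h-s^n|\le|V'|\,|V|^{n-1}.$$
If $|V'|<|V|$, then $|s|=|V|$, and hence $|h|=|V|^n$. So in all cases
$$|V|=\max\big(|V'|,\,|h|^{1/n}\big).$$

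None of these choices depends on the semivaluation. Induction on $\dim V$ gives $|a|=\max_i|h_i|^{1/n_i}$, with $B$-eigenvectors $h_i\in k[E]_{n_id}$. Let $q$ be a common multiple of the $n_i$, and put $a_i=h_i^{q/n_i}$. ∎

**Proposition 4.** *Let $Y$ be an orbit and $f\in\mathcal O_{X,Y}$. There are $q\ge1$ and finitely many $\chi_i,\psi_j\in\Lambda_Y$, with $\psi_1=0$, such that*
$$|f|_x^{\,q}=\frac{\max_i|f_{\chi_i}|_x}{\max_j|f_{\psi_j}|_x}\qquad\text{for all }x\in S_Y.\tag{3}$$
*In particular, the denominator is at least $1$.*

*Proof.* Every $G$-stable open neighborhood of $Y$ contains $X_Y$. So by (L) we may embed $X_Y$ equivariantly in some $\mathbb P(E)$. Write $f=a/b$, where $a$ and $b$ are forms of equal degree and $b$ does not vanish at $\eta_Y$. Apply Lemma 3 to $a$ and $b$ with a common $q$, obtaining eigenvectors $a_i$ and $b_j$ all of the same degree.

Every $x\in S_Y$ lifts to an invariant point $\tilde x\in(E\smallsetminus0)^{\mathrm{an}}$. To see this, take any lift $y$, by choosing homogeneous coordinates in the residue field of $x$, and put $\tilde x=\mathbf p(y)$. By Proposition 2, this point is invariant and lies over $\mathbf p(x)=x$. Thus
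$$|a|_{\tilde x}^q=\max_i|a_i|_{\tilde x},\qquad |b|_{\tilde x}^q=\max_j|b_j|_{\tilde x}\neq0 .$$

Taking for $x$ the trivial absolute value of $k(Y)$ shows that some $b_j$, say $b_1$, does not vanish at $\eta_Y$. So the $a_i/b_1$ and $b_j/b_1$ restrict to $B$-eigenvectors in $\mathcal O_{X,Y}$. For every $x\in S_Y$,
$$|f|_x^{\,q}=\frac{\max_i|a_i/b_1|_x}{\max_j|b_j/b_1|_x}.$$
Discard the functions that vanish identically on $X_Y$. By (2), the others are scalar multiples of functions $f_\chi$ with $\chi\in\Lambda_Y$. ∎

**Proof of Theorem A.** By Proposition 2, $\mathbf p$ is a continuous retraction onto $S=\iota(\operatorname{Trop}_G(X))$.

*The topologies agree.* The set $S_Y$ lies in $U^{\mathrm{an}}$ for any affine open $U\ni\eta_Y$. Hence the functions $|f|$, for $f\in\mathcal O_{X,Y}$, separate its points and generate its Berkovich topology. The functions $|f_\chi|$, for $\chi\in\Lambda_Y$, are among them. By (3), each $|f|$ is a continuous function of finitely many of these. So $\varphi_Y$ is a topological embedding for the Berkovich topology, and the two topologies agree on $S_Y$. The sets $S_Y$ form an open cover of $S$, so $S$ carries the glued topology.

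*Compatibility with $\operatorname{trop}_G$.* Let $x\in Z(L)$ for an orbit $Z$, and choose an affine open $\operatorname{Spec}A\subseteq Z$ containing its image. By Proposition 2, $\mathbf p(x)$ may be computed in $Z^{\mathrm{an}}$. It is fixed, so its support is $\eta_Z$. For $f\in k(Z)$, the function $m^*f$ is therefore regular near the support of $\Gamma(x)$. Write it there as $P/Q$, with $P,Q\in k[G]\otimes A$ and $\|Q\|_x\ne0$. By Lemma 1, for general $g$,
$$|f(gx)|=\frac{|P(g)|_x}{|Q(g)|_x}=\frac{\|P\|_x}{\|Q\|_x}=|f|_{\mathbf p(x)}.$$
So $\operatorname{trop}_G(x)$ is well defined and equals $\mathbf p(x)$. ∎

## 5. Proof of Theorem B

Recall that $X^\beth\subseteq X^{\mathrm{an}}$ is the set of points that have a center in $X$. The center is unique because $X$ is separated. It lies in an affine open $U$ exactly when the point lies in $U^{\mathrm{an}}$ and is bounded by $1$ on $\mathcal O(U)$. So $X^\beth$ is compact by Tychonoff's theorem. Morphisms preserve the property of having a center.

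### The homotopy

Here again $G$ may be any connected linear algebraic group and $X$ any $G$-variety.

Choose local parameters $z_1,\dots,z_n$ at the identity $e\in G$. They give an injection $k[G]\hookrightarrow k[[z]]$. So each $F\in k[G]\otimes A$ has a Taylor series $\sum c_\alpha z^\alpha\in A[[z]]$. For a semivaluation $x$ on $A$ and $t\in[0,1]$, put
$$\|F\|_{t,x}=\sup_\alpha\, t^{\deg\alpha}|c_\alpha|_x,\qquad\text{with }0^0=1 .$$

The $c_\alpha$ and the values $F(g)$ span the same finite-dimensional subspace of $A$. Indeed, a linear form $\ell$ on $A$ kills either family exactly when $(1\otimes\ell)F=0$. Choose $N$ such that the $c_\alpha$ with $\deg\alpha\le N$ span this subspace. For all $t$ and $x$, the supremum is then a maximum over $\deg\alpha\le N$. Hence it is continuous in $(t,x)$, and
$$|F(e)|_x=\|F\|_{0,x}\le\|F\|_{t,x}\le\|F\|_{1,x}=\|F\|_x.\tag{4}$$

The function $\|\cdot\|_{t,x}$ is clearly ultrametric and submultiplicative. It is multiplicative by Gauss's argument. If $F$ and $F'$ have nonzero seminorms, let $\alpha$ and $\beta$ be the lexicographically least indices attaining them. In the coefficient of $z^{\alpha+\beta}$ in $FF'$, the term $c_\alpha c'_\beta$ strictly dominates all the others.

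For $U=\operatorname{Spec}A\subseteq X$ open and $x\in U^{\mathrm{an}}$, define
$$H(t,x)=m(\|\cdot\|_{t,x}).$$
To see that this is independent of $U$, represent $x$ by a point $\xi\in X(L)$ over a valued field $L$. The construction with $A=L$ gives a point $\gamma_t\in(G_L)^{\mathrm{an}}$, and
$$H(t,x)=o_\xi(\gamma_t),\qquad\text{where } o_\xi\colon G_L\to X,\quad h\mapsto h\xi .$$
So $H\colon[0,1]\times X^{\mathrm{an}}\to X^{\mathrm{an}}$ is well defined and continuous. By (4), $H(0,x)=x$ and $H(1,x)=\mathbf p(x)$.

It remains to check that $H$ fixes $S$. Let $r_g$ be right translation by $g\in G(k)$. For $F\in k[G]\otimes L$, applying (4) to $F\circ r_g$ gives
$$|F(g)|\le|F|_{r_g(\gamma_t)}\le\|F\circ r_g\|=\|F\|.$$
By Lemma 1, the two ends agree for general $g$. So $\lim_g r_g(\gamma_t)=\gamma_1$. Since $o_{g\xi}=o_\xi\circ r_g$, we get
$$\lim_g H(t,gx)=o_\xi(\gamma_1)=\mathbf p(x).$$
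For $x\in S$ this says that $H(t,x)=x$. Thus $H$ is a strong deformation retraction onto $S$.

If $x$ is bounded by $1$ on $A$, then $\|\cdot\|_{t,x}$ is bounded by $1$ on $k[G]\otimes A$, so $H(t,x)$ has a center. Hence $H$ restricts to a strong deformation retraction of $X^\beth$ onto $\mathbf p(X^\beth)=S\cap X^\beth$.

### The fan

Let $X$ be spherical, and let $\mathcal V\subseteq\operatorname{Hom}(M,\mathbb R)$ be the valuation cone of its open orbit. The cones of the colored fan are the $\sigma_Y$, one for each orbit. The faces of $\sigma_Y$ whose relative interiors meet $\mathcal V$ are the $\sigma_Z$ with $Z\subseteq X_Y$ [Kn, Lemma 3.2 and Theorem 3.3].

Assume that every $\sigma_Y$ lies in $\mathcal V$, so that these are all the faces. The canonical compactification of the fan is glued from the spaces
$$\overline\sigma_Y=\operatorname{Hom}(\Lambda_Y,[0,\infty])$$
along the face inclusions $\overline\sigma_Z\hookrightarrow\overline\sigma_Y$, which are given by restriction to $\Lambda_Y\subseteq\Lambda_Z$. The cone $\sigma_Y$ is dense in $\overline\sigma_Y$.

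Put $C_Y=S\cap X_Y^\beth=\mathbf p(X_Y^\beth)$, a compact set. For $x\in S_Y$, we claim that
$$x\in C_Y\iff |f|_x\le1\text{ for all }f\in\mathcal O_{X,Y}\iff\varphi_Y(x)\in\overline\sigma_Y .$$
The center of a fixed point is fixed. So a point of $C_Y$ has center $\eta_Z$ for some orbit $Z\subseteq X_Y$, and it is bounded by $1$ on $\mathcal O_{X,Z}\supseteq\mathcal O_{X,Y}$. Conversely, this bound gives a center in any affine open $U\subseteq X_Y$ containing $\eta_Y$. The second equivalence follows from (2) and (3).

Thus $\varphi_Y(C_Y)$ is a compact subset of $\overline\sigma_Y$. It contains the dense subset $\sigma_Y$, because $\sigma_Y\subseteq\mathcal V$. So the embedding $\varphi_Y$ identifies $C_Y$ with $\overline\sigma_Y$, compatibly with face inclusions.

The sets $C_Y$ form a finite closed cover of $\mathbf p(X^\beth)$. Looking at centers shows that $C_Y\cap C_{Y'}$ is the union of the $C_Z$ with $Z\subseteq X_Y\cap X_{Y'}$. So $\mathbf p(X^\beth)$ is obtained by gluing the $\overline\sigma_Y$ along their common faces. ∎

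## 6. Subvarieties

Two corollaries about subvarieties accompany Theorem A in the arXiv version of [Co]. Let $W\subseteq X$ be a closed subvariety.

**Independence of the field.** If $L$ is algebraically closed and nontrivially valued, then the closure of $\operatorname{trop}_G(W(L))$ is $\mathbf p(W^{\mathrm{an}})$. This follows from Theorem A and the standard density of $W(L)$ in $W^{\mathrm{an}}$, once we know that $\mathbf p$ is a closed map.

Closedness can be checked over each $S_Y$, whose preimage is $X_Y^{\mathrm{an}}$. Embed $X_Y$ in $\mathbb P(E)$. The retraction of the compact Hausdorff space $\mathbb P(E)^{\mathrm{an}}$ is a closed map. It preserves the analytification of every $G$-stable locally closed subvariety, so the preimage of $S_Y$ there is again $X_Y^{\mathrm{an}}$. Hence $X_Y^{\mathrm{an}}\to S_Y$ is closed.

**Deformation retraction.** If $W$ is $G$-stable, §5 gives a strong deformation retraction of $W^{\mathrm{an}}$ onto $\operatorname{Trop}_G(W)=\mathbf p(W^{\mathrm{an}})$. The corollary in [Co] is stated for arbitrary $W$, but some hypothesis is necessary. Take $X=G=\mathbb G_m^2$, and let $W$ be a curve whose only singularity is a node. Then $\operatorname{Trop}_G(W)$ is a fan, so it is contractible. The space $W^{\mathrm{an}}$ is a tree with two endpoints identified, so it is not contractible. This does not affect Theorems A and B.
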